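\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sk}{\mathscr{S}}
\newcommand{\Loc}{\mathcal{O}}
\newcommand{\RT}{\mathcal{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{The large $N$ correspondence and torsion in HOMFLYPT skein modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
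\begin{abstract}
We disprove Przytycki's conjecture that the HOMFLYPT skein module of a rational homology sphere without incompressible surfaces is free. For an infinite family of small Seifert manifolds, which includes the Brieskorn spheres $\Sigma(p,2p-1,2p+1)$ with $p\geq 3$, we show that the torsion submodule is not even finitely generated. We treat the skein module as a single noncommutative theory that generates the $\gl_N$ theories. The torsion elements are built in the noncommutative theory from the bracket of loops. They are shown to be nonzero in the theory of rank three, at a root of unity and in the presence of an irreducible flat connection.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper takes a cue from the large $N$ method that Hamilton developed in \cite{Ham} for perturbative gauge theory and studies a nonperturbative question about links in three-manifolds. The question is whether the HOMFLYPT skein module can have torsion when there is no embedded surface to account for it. We will find that it can.

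\subsection{Background}

\subsubsection{The HOMFLYPT skein module}

Let $M$ be an oriented three-manifold and set $R:=\ZZ[v^{\pm1},z^{\pm1}]$. The skein module $\Sk_3(M)$ of Przytycki \cite{Prz91} and Turaev \cite{TurTorus} is the $R$-module generated by the isotopy classes of oriented links in $M$, including the empty link, subject to
\[ v^{-1}L_+-vL_-=zL_0,\qquad L\sqcup\bigcirc=\frac{v^{-1}-v}{z}\,L. \]
Its computation is among the problems collected in \cite[\S 4]{Oht}.

Let $\hat\pi^\circ$ be the set of nontrivial conjugacy classes in $\pi_1(M)$. The skein module is isomorphic to the symmetric algebra $S(R\hat\pi^\circ)$ when $M$ is a solid torus \cite{HK,TurTorus}, a thickened surface \cite{Prz92} or a lens space $L(p,1)$ \cite{GM}. Kalfagianni and Lin \cite{KL} proved a power series analogue for atoroidal rational homology spheres. On the other hand, nonseparating spheres are known to produce torsion \cite{GZ}. The expected general statement is the following; see \cite{PrzSurvey}.

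\begin{conj}[Przytycki] \label{conj_main}
If $M$ is a submanifold of a rational homology sphere and contains no closed oriented incompressible surface, then $\Sk_3(M)$ is a free $R$-module, isomorphic to $S(R\hat\pi^\circ)$.
\end{conj}

\subsubsection{The large $N$ correspondence}

In \cite{Ham} the observables of a noncommutative field theory are products of cyclic words. The quantum corrections are governed by a bracket, which joins two words, and a cobracket, which divides one. Such a theory maps to a $\gl_N$ gauge theory for each $N$, and one decides whether a noncommutative expression vanishes by examining its images.

The skein module has the same shape. Links take the place of products of cyclic words, and smoothing a crossing either joins two components or divides one, cf. \cite{TurQuant}. The theory of rank $N$ lies over the curve $v=q^{-N}$, $z=q-q^{-1}$. With \cite{Ham} we share this division of labour, although none of its theorems. We construct our elements in the noncommutative theory, where the bracket shows that they are torsion, and we test them in a gauge theory. The rank matters: the test succeeds only when $N\geq 3$, so it is not available for the Jones polynomial.

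\subsubsection{A counterexample}

Let $M(a_1,a_2,a_3)$ be the manifold obtained from $S^2\times S^1$ by surgery on three circle fibers with integer framings $a_1,a_2,a_3$.

\begin{theorem} \label{thm_main}
Suppose that $|a_j|\geq 3$ for all $j$ and that $a_1a_2+a_2a_3+a_3a_1\neq 0$. Then $M:=M(a_1,a_2,a_3)$ is an irreducible rational homology sphere containing no closed oriented incompressible surface. For every prime $\ell\geq5$ and primitive $\ell$th root of unity $\zeta$, there is an element of $\Sk_3(M)$ which:
\begin{itemize}
\item is annihilated by a nonzero polynomial in $z$, and
\item remains nonzero under the specialization $v=\zeta^{-3}$, $z=\zeta-\zeta^{-1}$.
\end{itemize}
The torsion submodule of $\Sk_3(M)$ is not finitely generated. In particular, Conjecture \ref{conj_main} is false.
\end{theorem}

The choice $(a_1,a_2,a_3)=(-p,2p-1,2p+1)$ with $p\geq3$ gives integer homology spheres, the first of which is the Brieskorn sphere $\Sigma(3,5,7)$. We know of no earlier example of torsion in the HOMFLYPT skein module of a closed non-Haken manifold. Our manifolds contain immersed essential tori, and we make no claim about the conjecture for atoroidal manifolds.

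\subsubsection{Related work}

That immersed tori impose relations of string topological type on skein modules was observed by Kaiser \cite{Kai}. The simplest such relations are multiples of $z$, and create no torsion once $z$ is inverted. We use Morton's power sums \cite{Mor} to move the phenomenon from $q=1$ to other roots of unity. For the Kauffman bracket, Belletti and Detcherry \cite{BD} obtained torsion from positive-dimensional character varieties. That principle guided us, but $SL_2$ character varieties of closed non-Haken manifolds are finite.

The central elements obtained by threading knots are due to Bonahon and Wong \cite{BW} in rank two; see \cite{BH} for higher rank. Our functional is a variant of the surgery invariants of Costantino, Geer and Patureau-Mirand \cite{CGP}, with nonabelian holonomy in the spirit of Kashaev and Reshetikhin \cite{KR}. Its existence is suggested by \cite{GJS,Kin}. We construct it directly, which is possible because the three surgery curves never have to cross one another.

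\subsection{Layout of the paper}

Section \ref{sec_skein} constructs the torsion elements. Section \ref{sec_rank} sets up the theory of rank $N$ at a root of unity. In Section \ref{sec_functional} we use it to associate a linear functional on the skein module to a flat connection. In Section \ref{sec_nonvanishing} we evaluate this functional on the torsion elements and prove Theorem \ref{thm_main}. The results on quantum groups that we quote are stated in the appendix.

\subsection{Notation and conventions}

We write $\{k\}:=q^k-q^{-k}$ and $[k]:=\{k\}/\{1\}$, and identify $z$ with $\{1\}$. The ring $R'$ is obtained from $R$ by adjoining $q$ and inverting $\{k\}$ for all $k\geq1$.

We fix a rank $N$, an odd prime $\ell>N$ and a primitive $\ell$th root of unity $\zeta$. The localization of $\CC[q]$ at the point $q=\zeta$ is denoted by $\Loc$. Both $\Loc$ and its residue field $\CC$ are regarded as $R$-algebras by setting $v=q^{-N}$. Note that $\{k\}$ is a unit of $\Loc$ for $1\leq k<\ell$, whereas $\{\ell\}$ generates the maximal ideal. The standard basis of $\ZZ^N$ is $\epsilon_1,\ldots,\epsilon_N$.

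\section{Torsion in the noncommutative theory} \label{sec_skein}

Everything in this section is independent of the rank $N$.

\subsection{Framed links in Seifert manifolds}

\subsubsection{The framed skein module}

\begin{defi}
The module $\Sk(M)$ is generated over $R$ by the isotopy classes of framed oriented links in $M$. The relations are that $L_+-L_-=zL_0$, that a positive curl may be replaced by the factor $v^{-1}$, and that an unknot with trivial framing may be replaced by the factor $(v^{-1}-v)/z$.
\end{defi}

If $M$ is a rational homology sphere, let $w(L)$ be the integer part of the linking number of $L$ with its framed parallel. Then $w(L_\pm)=w(L_0)\pm1$, and so $L\mapsto v^{-w(L)}L$ is an isomorphism from $\Sk(M)$ to $\Sk_3(M)$. From now on all links are framed.

\subsubsection{The manifolds} \label{sec_manifolds}

Let $\Sigma$ be a disc with two holes. Denote its inner boundary curves by $\mu_1,\mu_2$ and its outer boundary curve by $\mu_3$, all with the boundary orientation. Let $m_j\subset\mu_j\times S^1$ be a simple closed curve in the class $[S^1]+a_j[\mu_j]$, framed by this torus. The manifold $M=M(a_1,a_2,a_3)$ is formed from $\Sigma\times S^1$ by attaching three solid tori with meridians $m_1,m_2,m_3$.

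The group $H_1(M)$ has a presentation matrix with determinant $\pm(a_1a_2+a_2a_3+a_3a_1)$. A Seifert manifold over the sphere with three exceptional fibers and finite first homology is irreducible and has no two-sided incompressible surface \cite[Ch.~VI]{Jaco}. This proves the first assertion of Theorem \ref{thm_main}.

We draw $\Sigma\times[0,1]$ with the holes as two vertical \emph{poles}. We orient $M$ so that, for $j=1,2$, the curve $m_j$ is an upward strand making $a_j$ positive full turns about the $j$th pole. Then $m_3$ makes $-a_3$ positive full turns about the entire picture. Reversing the orientation of $M$ amounts to negating all of the $a_j$, so this convention loses nothing.

A \emph{slide} replaces a link in $\Sigma\times S^1$ by its band sum with some $m_j$, oriented upward. When a link passes through the core of a solid torus it changes by a slide or by the inverse of a slide. By general position, $\Sk(M)$ is therefore the quotient of $\Sk(\Sigma\times S^1)$ by the slides.

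\subsection{The torsion elements}

\subsubsection{Power sums}

Let $Q_\lambda$ be the closure, in the skein of the annulus over $R'$, of a primitive idempotent of the Hecke algebra of shape $\lambda$. These elements multiply as the Schur functions \cite{AM,Luk}. The $m$th power sum is
\[ P_m:=\sum_{r=0}^{m-1}(-1)^rQ_{(m-r,1^r)}. \]
Its denominators involve only $[1],\ldots,[m]$, so it is defined over $\Loc$ when $m<\ell$. The decoration of a knot $K$ by $P_m$ is written $P_m(K)$. We need the following result from \cite[\S 4]{Mor}; see also \cite{MS}.

\begin{theorem}[Morton] \label{thm_morton}
Consider the skein over $R'$ of the annulus with one marked point on each boundary circle. The radial arc with $P_m$ placed above it and the radial arc with $P_m$ placed below it differ by $\pm\{m\}$ times the embedded arc that winds $m$ times around the annulus.
\end{theorem}

\subsubsection{The bracket with a power sum}

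Let $A:=\Sk(\Sigma\times[0,1])$, which is an algebra under stacking. An embedding of $[0,1]$ in $S^1$ gives a map $\iota:A\to\Sk(M)$. Moving a link once around $S^1$ shows that
\begin{equation} \label{eqn_trace}
\iota(xx')=\iota(x'x),\qquad x,x'\in A.
\end{equation}

\begin{prop} \label{prop_torsion}
Let $K$ be a knot and $L$ a link in $\Sigma\times[0,1]$. There is a signed sum of links $D_K(L)\in A$ such that
\begin{equation} \label{eqn_bracket}
P_\ell(K)\,L-L\,P_\ell(K)=\{\ell\}D_K(L)\quad\text{in }A\otimes_RR'.
\end{equation}
The element $\iota D_K(L)\in\Sk(M)$ is annihilated by a nonzero polynomial in $z$.
\end{prop}

\begin{proof}
Place $K$ above $L$ with generic projections to $\Sigma$, and push $K$ below $L$ one crossing at a time. At the moment of a crossing change, a thin tubular neighborhood of $K$ meets $L$ in a single radial arc. By Theorem \ref{thm_morton}, the decorated link changes by $\pm\{\ell\}$ times an undecorated link. Summing over the crossings gives \eqref{eqn_bracket}.

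It follows from \eqref{eqn_trace} that $\iota D_K(L)$ vanishes in $\Sk(M)\otimes_RR'$. The ring $R'$ is the localization of the free $R$-module $R[q]=R\oplus qR$ at the elements $\{k\}^2$, and these are nonzero polynomials in $z$. The last claim follows.
\end{proof}

\section{The theory of rank $N$} \label{sec_rank}

We now evaluate tangles in $\Sigma\times[0,1]$ using $\gl_N$. The strands carry the usual representations, but the poles may carry arbitrary modules.

\subsection{Tangles with poles}

\subsubsection{The evaluation functor}

Let $U\subset U_q(\gl_N)$ be the $\Loc$-subalgebra generated by the Chevalley generators $e_i,f_i$ and the Cartan elements $k_\nu$ for $\nu\in\ZZ^N$. It is a Hopf algebra, free over $\Loc$, and its specialization $U_\zeta$ is the quantum group of De Concini and Kac. A \emph{color} is a weight module of finite rank for Lusztig's divided power form, either free over $\Loc$ or defined at $q=\zeta$. The vector representation is denoted by $V$.

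The universal $R$-matrix is the product of a Cartan factor and, for each positive root $\alpha$, a series
\begin{equation} \label{eqn_Rmatrix}
\sum_{n\geq0}q^{n(n-1)/2}\frac{(q-q^{-1})^n}{[n]!}\,e_\alpha^n\otimes f_\alpha^n;
\end{equation}
see \cite{CP}. The denominator can be absorbed by either tensor factor. Hence for every color $X$ and every $U$-module $W$ we have natural $U$-linear isomorphisms
\[ c_{X,W}:X\otimes W\to W\otimes X,\qquad c_{W,X}:W\otimes X\to X\otimes W \]
satisfying the hexagon identities.

Label the poles by $U$-modules $W_1,W_2$. Since the poles do not cross each other, the construction of Reshetikhin and Turaev \cite{RT} applies to colored tangles in $\Sigma\times[0,1]$. It gives a functor $\RT_{W_1,W_2}$ to $U$-modules, which is natural in $W_1$ and $W_2$. A pole labelled by $W\otimes V$ has the same effect as a pole labelled by $W$ together with a parallel upward $V$-strand on its right.

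Strands are colored by $V$ unless we say otherwise. The functor then respects the skein relations, with $v=q^{-N}$. On links it is given by an algebra map
\[ \ev:A\otimes_R\Loc\to U\otimes U, \]
whose image commutes with the image of the coproduct $\Delta$.

\subsubsection{Virtual colors} \label{sec_virtual}

The value of a knot $K$ with color $X$ is a trace over $X$ of an operator that preserves submodules, so it depends only on the character of $X$. The characters of the Weyl modules, which are free over $\Loc$, form a basis of the symmetric Laurent polynomials in $N$ variables. Each such polynomial $g$ therefore defines an element $\ev(K;g)\in U\otimes U$. Its specialization at $\zeta$ may be computed using any color with character $g$.

Over $\CC(q)$, decorating by $Q_\lambda$ is the same as coloring by the corresponding irreducible module. Thus
\[ \ev(P_m(K))=\ev(K;p_m), \]
where $p_m$ is the $m$th power sum polynomial.

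A loop around a single pole, with virtual color $g$, defines a central element $z_g\in U$, and $g\mapsto z_g$ is a ring homomorphism. We orient the loop so that $z_g$ acts on the irreducible module of highest weight $\nu$ by $g(y)$, where
\begin{equation} \label{eqn_y}
y_i=q^{2\nu_i+N+1-2i}.
\end{equation}
The loop around both poles gives $\Delta(z_g)$.

\subsection{Flat connections}

\subsubsection{Holonomy}

At $q=\zeta$, Lusztig's Frobenius map turns $\CC^N$ into a color $V^{[\ell]}$ with character $p_\ell$; see \cite{Lus,CP}. On this module the divided power $e_\alpha^{(n)}$ vanishes unless $n=0$ or $n=\ell$, and $e_\alpha^{(\ell)}$ acts by a nonzero multiple of a matrix unit. The same holds for $f_\alpha$. We read off two facts from \eqref{eqn_Rmatrix}:
\begin{itemize}
\item The braiding of $V^{[\ell]}$ with itself is the flip, and its twist and pivotal element are trivial.
\item A $V^{[\ell]}$-strand passing from left to right over or under a pole is acted on by a matrix $b^+$ or $b^-$. These are triangular matrices of opposite types. Their entries lie in the subalgebra $Z_0\subset U_\zeta$ generated by $e_\alpha^\ell$, $f_\alpha^\ell$ and $k_\nu^\ell$.
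\end{itemize}

By Theorem \ref{thm_DKP}, the algebra $Z_0$ is central and $(b^+,b^-)$ identifies $\Spec Z_0$ with a group $G^*$. We write $\chi_1\chi_2$ for the product in $G^*$ that is induced by $\Delta$. The holonomy around a pole is
\[ h:=(b^-)^{-1}b^+:G^*\to GL_N(\CC), \]
an \'etale map onto the big cell. We call $\chi\in G^*$ \emph{regular} if $h(\chi)$ has distinct eigenvalues. The quotient of $U_\zeta$ on which $Z_0$ acts by $\chi$ is denoted by $U_\chi$.

Suppose that $Z_0$ acts on $W_j$ by $\chi_j$ for $j=1,2$, and set $\chi_3:=\chi_1\chi_2$. Transport of a $V^{[\ell]}$-strand defines a representation $\rho_{\chi_1,\chi_2}$ of $\pi_1(\Sigma)$. This group is freely generated by a loop around the first pole and a loop around both poles, and their holonomies are $h(\chi_1)$ and $h(\chi_3)$. The holonomy of $\mu_j$ is conjugate to $h(\chi_j)^{\pm1}$.

\begin{lemma} \label{lem_holonomy}
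\leavevmode
\begin{enumerate}
\item The map $(\chi_1,\chi_2)\mapsto\rho_{\chi_1,\chi_2}$ from $G^*\times G^*$ to $GL_N(\CC)^2$ is \'etale. If $\rho$ is a representation for which every $\rho(\mu_j)$ is diagonalizable, then a conjugate of $\rho$ lies in its image.
\item For a knot $K$ in $\Sigma\times[0,1]$, the element $\ev(P_\ell(K))$ lies in $U\otimes U$. Its specialization at $\zeta$ is the element of $Z_0\otimes Z_0$ given by
\[ \phi_K(\chi_1,\chi_2):=\Tr\rho_{\chi_1,\chi_2}(K). \]
\end{enumerate}
\end{lemma}

\begin{proof}
The map in (1) is the isomorphism $(\chi_1,\chi_2)\mapsto(\chi_1,\chi_3)$ followed by $h\times h$. A generic conjugate of a diagonalizable matrix lies in the big cell, so a generic conjugate of $\rho$ sends both generators there.

For (2), Section \ref{sec_virtual} shows that $\ev(P_\ell(K))$ is integral and specializes to the value of $K$ colored by $V^{[\ell]}$. Self-crossings of $K$ contribute nothing. What remains is the trace of the product of the matrices $(b^\pm)^{\pm1}$ met along $K$.
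\end{proof}

\subsubsection{Fusion with the vector representation}

For a $U$-module $W$, define
\[ J_W:=q^Nc_{V,W}c_{W,V}\in\End_U(W\otimes V). \]
The twist of $V$ is $q^N$. Hence $J_W$ is the operator of an upward strand making one full turn about $W$, framed by the cylinder on which it lies. We write $\ptr$ for the partial quantum trace over a right-hand factor $V$.

\begin{lemma} \label{lem_fusion}
Let $\chi$ be regular. There are numbers $y_1^0,\ldots,y_N^0$, whose $\ell$th powers are the eigenvalues of $h(\chi)^{\pm1}$, with the following properties. For $k\in(\ZZ/\ell)^N$ put $y_i:=\zeta^{2k_i}y_i^0$.
\begin{enumerate}
\item The simple $U_\chi$-modules are indexed by $k$, and $z_g$ acts on $W(k)$ by $g(y)$.
\item We have $W(k)\otimes V\cong\bigoplus_{i=1}^NW(k+\epsilon_i)$, and $J_{W(k)}$ acts on the $i$th summand by $\zeta y_i$.
\item The partial trace of the projection onto the $i$th summand is the nonzero scalar
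\[ t_i(k):=\prod_{j\neq i}\frac{\zeta y_i-\zeta^{-1}y_j}{y_i-y_j}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
First work over $\CC(q)$, with $W$ irreducible of strictly dominant highest weight $\nu$ and with $y$ given by \eqref{eqn_y}. Then $W\otimes V$ is the sum of the modules of highest weight $\nu+\epsilon_i$. Comparing twists shows that $J=J_W$ acts on the $i$th of them by $qy_i$. Therefore
\begin{equation} \label{eqn_identities}
\prod_{i=1}^N(J-qy_i)=0,\qquad \ptr(J^n)=\sum_{i=1}^N(qy_i)^n\prod_{j\neq i}\frac{qy_i-q^{-1}y_j}{y_i-y_j},\qquad \Delta(z_g)=\tilde g(J).
\end{equation}
The second identity uses Weyl's formula for quantum dimensions. In the third, $\tilde g$ is a Laurent polynomial, with coefficients symmetric in $y$, such that
\[ \tilde g(qy_i)=g(y_1,\ldots,q^2y_i,\ldots,y_N)\quad\text{for all }i. \]
It exists because the right-hand side is symmetric in the variables other than $y_i$.

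All coefficients in \eqref{eqn_identities} are symmetric Laurent polynomials in $y$ over $\Loc$, and so define central elements of $U$. The modules just considered separate the elements of $U$. Hence \eqref{eqn_identities} holds for every $U$-module.

Now let $W$ be a simple $U_\chi$-module. The $z_g$ act on it by $g(y)$ for some $y\in(\CC^\times)^N$. Coloring the loop around the pole by the exterior powers of $V^{[\ell]}$ shows that the $y_i^\ell$ are the eigenvalues of $h(\chi)$, or of its inverse according to the orientation. They are distinct, so $y_i\neq y_j$ and $\zeta^2y_i\neq y_j$ for $i\neq j$.

By \eqref{eqn_identities}, the operator $J_W$ is diagonalizable, and the projection onto its $\zeta y_i$-eigenspace has the nonzero partial trace given in (3). This eigenspace is therefore nonzero. It is a $U_\chi$-module, since $Z_0$ acts on $V$ through the counit. The $z_g$ act on it with $y_i$ replaced by $\zeta^2y_i$.

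By Theorem \ref{thm_DKP} there are $\ell^N$ simple $U_\chi$-modules, all of one dimension. Counting dimensions, each of the $N$ eigenspaces is simple. Iterating the construction produces simple modules with $\ell^N$ distinct central characters, and these must be all of them.
\end{proof}

\section{A functional on the skein module} \label{sec_functional}

The aim of this section is to sum over the labels of the poles in a way that is invariant under slides. Fix $\chi_1,\chi_2\in G^*$ and set $\chi_3:=\chi_1\chi_2$. We assume throughout that
\begin{equation} \label{eqn_assumption}
\chi_j\text{ is regular and }h(\chi_j)^{a_j}=1,\qquad j=1,2,3.
\end{equation}
The simple $U_{\chi_j}$-modules are denoted by $W_j(k)$.

\subsection{Definition of the functional}

\begin{lemma} \label{lem_weights}
For each $j$ there is a nowhere vanishing function $c_j$ on $(\ZZ/\ell)^N$ such that, in the notation of Lemma \ref{lem_fusion} for $\chi_j$,
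\begin{equation} \label{eqn_weights}
c_j(k+\epsilon_i)=t_i(k)\,(\zeta y_i)^{a_j}\,c_j(k).
\end{equation}
\end{lemma}

\begin{proof}
For $k\in\ZZ^N$ set
\[ c_j(k):=\prod_{r<s}(y_r-y_s)\prod_{i=1}^N\zeta^{a_jk_i^2-(N-1)k_i}(y_i^0)^{a_jk_i}. \]
This is nonzero and satisfies \eqref{eqn_weights}. It is $\ell$-periodic because $(y_i^0)^{a_j\ell}=1$, by \eqref{eqn_assumption}.
\end{proof}

For an endomorphism $\psi$ of a finite-dimensional $U_{\chi_3}$-module $E$, define
\[ \Tr_c(\psi):=\sum_kc_3(k)\Tr\bigl(\psi\text{ acting on }\Hom_U(W_3(k),E)\bigr). \]
Then $\Tr_c(\psi\psi')=\Tr_c(\psi'\psi)$ for maps in opposite directions between two such modules.

\begin{defi}
Let $L$ be a link in $\Sigma\times S^1$. Cut it along a generic fiber $\Sigma$ to obtain a tangle $T$, and set
\[ \tau(L):=\sum_{k,k'}c_1(k)c_2(k')\Tr_c\bigl(\RT_{W_1(k),W_2(k')}(T)\bigr). \]
\end{defi}

This makes sense because $Z_0$ acts through the counit on $V$ and $V^*$, so that $\RT(T)$ is an endomorphism of a $U_{\chi_3}$-module. Tangles obtained from isotopic links differ by isotopies and by moves of the form $TT'\leftrightarrow T'T$. Hence $\tau$ is an $R$-linear map from $\Sk(\Sigma\times S^1)$ to $\CC$.

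\subsection{Invariance under slides}

\begin{theorem} \label{thm_functional}
The functional $\tau$ descends to $\Sk(M)$.
\end{theorem}

\begin{proof}
Let $L'$ be obtained from $L$ by a slide over $m_j$. We place $m_j$ in a thin collar of the boundary torus. After an isotopy of $L$ along the band, we may assume that a short downward arc of $L$ lies next to $m_j$ and that the band is a horizontal saddle between them. The saddle evaluates to a cap $\cap$ followed by a cup $\cup$. We cut $S^1$ at the height of the saddle, and gather the turns of $m_j$ just above it.

\emph{The inner tori.} Let $j=1$; the case $j=2$ is identical. Near the saddle we see, from left to right, the pole, the strand $m_1$ and the arc of $L$. Give the pole an arbitrary $U_{\chi_1}$-module $E$ as its label. The tangle cut from $L$ then defines an endomorphism $\Phi_E$ of a tensor product having $E\otimes V^*$ as consecutive factors, and $\Phi_E$ is natural in $E$. We suppress the other factors. Write $\mathrm{tr}$ for $\Tr_c$ combined with the weighted sum over the labels of the second pole, and abbreviate $W_1(k)$ to $W(k)$. Then
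\begin{align*}
\tau(L)&=\sum_kc_1(k)\,\mathrm{tr}\bigl(\Phi_{W(k)}\bigr),\\
\tau(L')&=\sum_kc_1(k)\,\mathrm{tr}\bigl(\Phi_{W(k)\otimes V}\circ(J_{W(k)}^{a_1}\otimes1)\circ(1\otimes{\cup}\circ{\cap})\bigr).
\end{align*}

Fix $k'$ and $i$, and put $k:=k'-\epsilon_i$. Let $u:W(k')\to W(k)\otimes V$ and $p:W(k)\otimes V\to W(k')$ be the inclusion and projection of Lemma \ref{lem_fusion}. Define
\begin{align*}
\alpha_{k',i}&:=(p\otimes1)(1\otimes\cup):W(k)\to W(k')\otimes V^*,\\
\beta_{k',i}&:=(1\otimes\cap)(u\otimes1):W(k')\otimes V^*\to W(k).
\end{align*}
The naturality of $\Phi$ and the cyclicity of the trace give
\[ \tau(L')=\sum_{k',i}c_1(k)(\zeta y_i)^{a_1}\,\mathrm{tr}\bigl(\Phi_{W(k')}\,\alpha_{k',i}\beta_{k',i}\bigr), \]
where $k$ and $y$ depend on $k'$ and $i$ as above.

We have $\beta_{k',i}\alpha_{k',i}=\ptr(up)=t_i(k)$. Thus $\pi_{k',i}:=\alpha_{k',i}\beta_{k',i}/t_i(k)$ is an idempotent on $W(k')\otimes V^*$ whose image is isomorphic to $W(k'-\epsilon_i)$. For fixed $k'$ these $N$ simple modules are pairwise nonisomorphic, so the idempotents are orthogonal. By counting dimensions, their sum is the identity. It now follows from \eqref{eqn_weights} that
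\[ \tau(L')=\sum_{k',i}c_1(k')\,\mathrm{tr}\bigl(\Phi_{W(k')}\pi_{k',i}\bigr)=\tau(L). \]

\emph{The outer torus.} We claim that for every finite-dimensional $U_{\chi_3}$-module $E$ and every $\psi\in\End_U(E\otimes V)$,
\begin{equation} \label{eqn_partial}
\Tr_c\bigl(J_E^{-a_3}\psi\bigr)=\Tr_c(\ptr\psi).
\end{equation}
Decompose $E$ into simple modules. The operator $J_E$ is block diagonal, and off-diagonal blocks of $\psi$ contribute to neither side. We may therefore take $E=W_3(k)$, and take $\psi$ to be the projection onto $W_3(k+\epsilon_i)$. The two sides are then $c_3(k+\epsilon_i)(\zeta y_i)^{-a_3}$ and $c_3(k)t_i(k)$, which agree by \eqref{eqn_weights}.

The strand $m_3$ lies to the right of everything else, with the arc of $L$ immediately to its left. For given labels of the poles, $L$ defines an endomorphism $\Phi$ of a module $E=E_0\otimes V^*$. The link $L'$ defines $J_E^{-a_3}\psi$, where
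\[ \psi=(1_{E_0}\otimes{\cup}\circ{\cap})(\Phi\otimes1_V). \]
Straightening the zigzags gives $\ptr\psi=\Phi$, and \eqref{eqn_partial} yields $\tau(L')=\tau(L)$.
\end{proof}

\section{Nonvanishing of the torsion elements} \label{sec_nonvanishing}

It remains to evaluate $\tau$ on the elements of Proposition \ref{prop_torsion}. We will see that the answer is a Poisson bracket of traces.

\subsection{The Poisson bracket of traces}

The algebra $Z_0$ has a Poisson bracket, obtained by lifting two elements to $U$, dividing their commutator by $\{\ell\}$ and setting $q=\zeta$. The same rule defines the product Poisson structure on $Z_0\otimes Z_0$. Since $\Delta$ is an algebra map over $\Loc$, it is a Poisson map from $Z_0$ to $Z_0\otimes Z_0$.

\begin{prop} \label{prop_poisson}
Suppose that $N\geq3$, that $\chi_1,\chi_2,\chi_3$ are regular and that $\rho_{\chi_1,\chi_2}$ is irreducible. Then there are knots $K$ and $K'$ in $\Sigma\times[0,1]$ with $\{\phi_K,\phi_{K'}\}(\chi_1,\chi_2)\neq0$.
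\end{prop}

\begin{proof}
Put $d:=N^2-N$. Let $B$ be the Poisson form on the cotangent space of $G^*\times G^*$ at $(\chi_1,\chi_2)$. By Theorem \ref{thm_DKP} it has rank $2d$, so its kernel has dimension $2N$.

Let $\mathsf S$ be the span of the differentials of the functions $\phi_K$. Traces of words generate the invariants of a pair of matrices \cite{Pro}. Near an irreducible pair, the quotient by conjugation is a submersion onto a smooth variety of dimension $N^2+1$; see \cite{LM}. Lemma \ref{lem_holonomy}(1) therefore gives $\dim\mathsf S=N^2+1$.

Let $\mathsf T$ be the span of the differentials of the functions in $\Delta(Z_0)$. As $\Delta$ is Poisson and $\chi_3$ is regular, $B$ has rank $d$ on $\mathsf T$. The lift $\ev(P_\ell(K))$ of $\phi_K$ commutes with $\Delta(U)$, so $B(\mathsf S,\mathsf T)=0$.

Pass to the quotient by the kernel of $B$, a symplectic space of dimension $2d$. The image of $\mathsf T$ contains a symplectic subspace of dimension $d$. The image of $\mathsf S$ lies in the orthogonal complement of that subspace, which is again symplectic of dimension $d$. This image has dimension at least $N^2+1-2N$. If $B$ vanished on $\mathsf S$ we would obtain
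\[ (N-1)^2\leq\tfrac12N(N-1), \]
which forces $N\leq2$.
\end{proof}

\subsection{Detection in rank $N$}

\begin{theorem} \label{thm_detect}
Let $N\geq3$. Suppose that there is an irreducible representation $\rho$ of $\pi_1(\Sigma)$ on $\CC^N$ such that each $\rho(\mu_j)$ has distinct eigenvalues and satisfies $\rho(\mu_j)^{a_j}=1$. Then there are a knot $K$ and a link $L$ for which $\iota D_K(L)$ is nonzero in $\Sk(M)\otimes_R\CC$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem_holonomy}(1) we may assume that $\rho=\rho_{\chi_1,\chi_2}$. Then \eqref{eqn_assumption} holds, and Theorem \ref{thm_functional} provides the functional $\tau$ on $\Sk(M)$. Choose $K$ and $K'$ as in Proposition \ref{prop_poisson}.

In $N$ variables, $p_\ell$ is a polynomial with rational coefficients in $p_1,\ldots,p_N$. Decorate $K'$ by the same polynomial in $P_1,\ldots,P_N$. Since $N<\ell$, this gives an element $x'\in A\otimes_R\Loc$. By Section \ref{sec_virtual} we have $\ev(x')=\ev(P_\ell(K'))$, which is a lift of $\phi_{K'}$.

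Next choose labels $k^1,k^2,k^3$ such that
\[ n:=\dim\Hom_U\bigl(W_3(k^3),W_1(k^1)\otimes W_2(k^2)\bigr)\neq0. \]
By Lemma \ref{lem_fusion}(1), the elements $z_{p_1},\ldots,z_{p_N}$ separate the simple $U_{\chi_j}$-modules. So there is a polynomial in them that acts as one on $W_j(k^j)$ and as zero on the others. Decorate a curve parallel to $\mu_j$ by the corresponding polynomial in $P_1,\ldots,P_N$, and let $x_0\in A\otimes_R\Loc$ be the product of the three results. Being parallel to the boundary, $x_0$ is central.

Write $x_0x'=\sum_sr_sL_s$, where $r_s\in\Loc$ and the $L_s$ are links. Applying $\ev$ to \eqref{eqn_bracket} over $\CC(q)$ gives
\[ \sum_sr_s\ev\bigl(D_K(L_s)\bigr)=\ev(x_0)\,\frac{\bigl[\ev(P_\ell(K)),\ev(x')\bigr]}{\{\ell\}}. \]
Both sides lie in $U\otimes U$, and at $q=\zeta$ the right-hand side becomes $\ev(x_0)\{\phi_K,\phi_{K'}\}$. The second factor lies in $Z_0\otimes Z_0$, so it acts by the same scalar for all labels of the poles. The first factor selects the labels $k^1,k^2,k^3$ in the definition of $\tau$. Hence
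\[ \sum_sr_s(\zeta)\,\tau\bigl(\iota D_K(L_s)\bigr)=n\,c_1(k^1)c_2(k^2)c_3(k^3)\,\{\phi_K,\phi_{K'}\}(\chi_1,\chi_2)\neq0. \]
At least one term on the left is nonzero, and we take $L$ to be the corresponding $L_s$.
\end{proof}

\subsection{Application to Przytycki's conjecture}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The topological assertions were established in Section \ref{sec_manifolds}. We verify the hypothesis of Theorem \ref{thm_detect} for $N=3$.

If $\sum_j1/|a_j|<1$, map $\pi_1(\Sigma)$ onto the Fuchsian triangle group with rotation orders $|a_j|$, and compose with the adjoint representation of $PSL_2(\CC)$. The triangle group is Zariski dense, so the result is irreducible. The eigenvalues of $\mu_j$ are $1$ and $e^{\pm2\pi i/a_j}$, which are distinct because $|a_j|\geq3$.

Otherwise $|a_j|=3$ for all $j$. The alternating group $A_4$ is generated by two $3$-cycles whose product is a $3$-cycle, and we use its irreducible representation of dimension three. The eigenvalues of a $3$-cycle are then the three cube roots of unity.

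For each prime $\ell\geq5$ and each choice of $\zeta$, Theorem \ref{thm_detect} now provides an element $x_\zeta$ of $\Sk(M)\cong\Sk_3(M)$ that survives the specialization $v=\zeta^{-3}$, $z=\zeta-\zeta^{-1}$. By Proposition \ref{prop_torsion} it is annihilated by a nonzero polynomial in $z$.

Finally, suppose that the torsion submodule were finitely generated. Since $R$ is Noetherian, finitely many of the $x_\zeta$ would generate all of them. A single nonzero polynomial in $z$ would then annihilate every $x_\zeta$. It would have to vanish at the infinitely many points $\zeta-\zeta^{-1}$, which is impossible.
\end{proof}

\begin{rem}
The points at which we detect torsion are Zariski dense in the curve $v=q^{-3}$, $z=q-q^{-1}$. Hence $\Sk_3(M)$ still has torsion after we invert any element of $R$ that does not vanish identically on this curve. This includes every nonzero polynomial in $v$ alone or in $z$ alone.
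\end{rem}

\appendix
\section{Quantum groups at roots of unity}

We state here the structure theory of $U_\zeta$ used in the text. It is due to De Concini, Kac and Procesi \cite{DK,DKP}, and an account is given in \cite{DP}. The description of $Z_0$ by the matrices $b^\pm$ is dual to the Frobenius map for the quantum function algebra \cite{DL}. Recall that $\ell>N$ is an odd prime.

\begin{theorem} \label{thm_DKP}
\leavevmode
\begin{enumerate}
\item The algebra $Z_0$ is a central Hopf subalgebra of $U_\zeta$, over which $U_\zeta$ is free of rank $\ell^{N^2}$. The matrices $b^\pm$ identify $\Spec Z_0$ with the group $G^*$ of pairs of invertible triangular matrices, of opposite types, whose diagonal parts are mutually inverse.
\item The commutator in $U$, divided by $\{\ell\}$, induces a Poisson bracket on $Z_0$. Its symplectic leaves are the components of the preimages under $h$ of the conjugacy classes in $GL_N(\CC)$. In particular, it has rank $N^2-N$ at a regular point.
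\item If $\chi$ is regular, then $U_\chi$ is a product of $\ell^N$ matrix algebras, each of size $\ell^{N(N-1)/2}$.
\end{enumerate}
\end{theorem}

These sources treat the simply connected form of a semisimple Lie algebra. Adjoining a central $N$th root $C$ of $k_{(1,\ldots,1)}$ to $U$ gives the tensor product of the simply connected form for $\mathfrak{sl}_N$ with the Laurent polynomials in $C$. This extension is \'etale and $\ell$ is prime to $N$, so the statements for $\gl_N$ follow.

\end{document}
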